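\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Cb}{\mathscr{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{BB}}
\newcommand{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The cube complexes of Cremona groups]{A short proof that the cube complexes of Cremona groups are $\CAT(0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and uniform proof of the theorems of Lonjou and Urech that the blow-up complex $\Cb(S)$ of a surface and the complexes $\CC^\ell(X)$ of a variety are $\CAT(0)$, over any field. We encode the vertices by sets of local rings in the function field. Both theorems then follow from the fact that any two elements in the majority of three sets lie together in one of these sets.
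\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a variety over a field $k$, by which we mean an integral separated $k$-scheme of finite type, and let $\Bir(X)$ be its group of birational transformations. The best known examples are the Cremona groups $\Bir(\mathbb{P}^d_k)$. In \cite{LU}, Anne Lonjou and Christian Urech made these groups act on $\CAT(0)$ cube complexes, and deduced results on regularization, centralizers and degree growth. We refer to \cite{survey} for later developments.

Their first complex is the \emph{blow-up complex} $\Cb(S)$ of a surface $S$. Its vertices are the projective regular models of $S$, and its cubes come from blowing up finite sets of closed points. The main result of \cite{LU} is the following:

\begin{theorem}[{\cite[Theorem 1.1]{LU}}]\label{thm:surface}
For every field $k$ and every projective regular surface $S$ over $k$, the blow-up complex $\Cb(S)$ is $\CAT(0)$.
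\end{theorem}

In arbitrary dimension they consider models that need not be complete, and obtain cubes by deleting subvarieties of codimension $\ell+1$. This gives complexes $\CC^\ell(X)$, for which they prove:

\begin{theorem}[{\cite[Theorem 1.2]{LU}}]\label{thm:variety}
For every field $k$, every variety $X$ over $k$ and every $0\leq\ell<\dim(X)$, the cube complex $\CC^\ell(X)$ is $\CAT(0)$.
\end{theorem}

The purpose of this note is to derive both theorems from one observation. The \emph{majority} of three sets is
\[
m(Q_1,Q_2,Q_3)=(Q_1\cap Q_2)\cup(Q_2\cap Q_3)\cup(Q_3\cap Q_1).
\]
Each of its elements is missing from at most one of the three sets, so
\begin{equation}\tag{$*$}\label{star}
\text{any two elements of $m(Q_1,Q_2,Q_3)$ lie in a common $Q_i$.}
\end{equation}
We regard points of models as local subrings of the function field. Then \eqref{star} shows that the majority of three forests of infinitely near points is a forest, and that the majority of three varieties is separated. A family of sets that is closed under majority spans a cube complex whose components are $\CAT(0)$, and the theorems follow.

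\subsection{Earlier work}
In \cite{LU}, simple connectedness and the flag condition are checked by four separate geometric arguments. Loops are contracted one square at a time, by induction. For $\Cb(S)$ this uses the Picard rank and a surface dominating the whole loop. For the links of $\CC^\ell(X)$, an arbitrary number of varieties are shrunk compatibly and then glued. The survey \cite{survey} states the results in terms of median graphs, but its proof for the blow-up complex still checks these two conditions.

In our proof no loop or link has to be examined geometrically. For Theorem~\ref{thm:surface} we contract a single curve, and for Theorem~\ref{thm:variety} we glue three open sets. Beyond basic scheme theory we use only the factorization theorem of Zariski and the contraction theorem of Castelnuovo, and only for surfaces. Both already enter the original proof, the second one implicitly in \cite[Lemma~3.2]{LU}.

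\begin{remark}
Several ingredients are borrowed. Viewing a variety as a set of local rings is classical, and the bubble space is due to Yuri Manin \cite{Manin}. Serge Cantat and Yves Cornulier \cite{CC} encode a model by its set of hypersurfaces, and Cornulier \cite{Cornulier} works with points of all dimensions. Our local rings index the half-spaces that are described in \cite[Propositions~3.6 and~4.12]{LU}, after the $\CAT(0)$ property has been established. Testing separatedness on pairs of points is also done in \cite[Lemma~4.5]{LU} and \cite[Lemma~5.1]{Cornulier}. Our complex of forests is modelled on the construction of Michah Sageev \cite{Sageev}, in the form given in \cite{AOS}. What we have not found in the literature is the use of the majority of models and of bubble spaces to prove the two theorems.
\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the combinatorial lemma and the standard facts we need from birational geometry. Theorem~\ref{thm:surface} is proved in Section~\ref{sec:surface} and Theorem~\ref{thm:variety} in Section~\ref{sec:variety}; these two sections are independent. In Section~\ref{sec:remarks} we read off distances and medians.

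\section{Preliminaries}\label{sec:prelim}

\subsection{$\CAT(0)$ cube complexes}
As in \cite{LU}, we call a cube complex $\CAT(0)$ if it is simply connected and its links are \emph{flag}: finitely many edges at a vertex that pairwise span squares always span a cube. This is equivalent to the metric notion \cite{Gromov,Leary}.

Let $\FF$ be a family of subsets of a set $\Omega$. Through characteristic functions, we view subsets of $\Omega$ as vertices of $[0,1]^\Omega$. Let $\LL(\FF)$ be the cube complex formed by the finite dimensional faces of $[0,1]^\Omega$ all of whose vertices lie in $\FF$. The vertex set of such a face has the form
\[
\{Q\setminus J\mid J\subset I\},
\]
where $Q$ is its largest vertex and $I\subset Q$ is finite.

The next lemma is known in the language of median graphs \cite{MS,Chepoi,Roller}. We give a direct proof. Contracting loops with a continuous majority operation is a standard device in topological algebra \cite{Taylor,vMvdV}.

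\begin{lemma}\label{lem:majority}
If $\FF$ is closed under majority, then every connected component of $\LL(\FF)$ is $\CAT(0)$.
\end{lemma}

\begin{proof}
Suppose that the edges at a vertex $Q$ in a finite set of directions $I\subset\Omega$ pairwise span squares. This means that the symmetric difference $Q_J=Q\mathbin{\triangle}J$ lies in $\FF$ for all $J\subset I$ with $|J|\leq2$. If $a,b,c$ are distinct elements of $J$, then
\[
Q_J=m(Q_{J\setminus\{a\}},Q_{J\setminus\{b\}},Q_{J\setminus\{c\}}).
\]
By induction, $Q_J\in\FF$ for all $J\subset I$. So the links are flag.

Extend $m$ to $[0,1]^\Omega$ by taking the middle one of the three values in each coordinate. Call \emph{rounding} a map $r\colon[0,1]^\Omega\to\{0,1\}^\Omega$ that applies the floor function to some coordinates and the ceiling function to the others. A point $x$ with finitely many non-integral coordinates lies in $\LL(\FF)$ exactly when $r(x)\in\FF$ for all roundings $r$. Floor and ceiling are non-decreasing, so $r(m(x,y,z))=m(r(x),r(y),r(z))$. Hence $\LL(\FF)$ is closed under $m$. An edge loop $\gamma\colon[0,1]\to\LL(\FF)$ is therefore contracted by
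\[
H(s,t)=m\big(\gamma(0),\gamma(s),\gamma(st)\big).
\]
Indeed, $H(s,1)=\gamma(s)$ and $H(s,0)=H(0,t)=H(1,t)=\gamma(0)$, and $H$ is continuous because only finitely many coordinates vary.
\end{proof}

\subsection{Birational transformations}
Fix a variety $X$ over $k$ with function field $K$. A \emph{marked variety} is a variety $A$ together with a birational map $A\dashrightarrow X$. The marking identifies the local ring $\OO_{A,a}$ of any point $a\in A$, closed or not, with a subring of $K$. For marked varieties $A$ and $B$, the notation $A\dashrightarrow B$ always refers to the birational map induced by the markings. We recall two standard facts.
\begin{enumerate}
\item[(F1)] A local subring $R\subset K$ dominates $\OO_{A,a}$ for at most one $a\in A$. Indeed, $A$ is separated, so two morphisms $\operatorname{Spec}(R)\to A$ that agree on $\operatorname{Spec}(K)$ are equal.
\item[(F2)] The map $A\dashrightarrow B$ is a local isomorphism at $a$ with image $b$ if and only if $\OO_{A,a}=\OO_{B,b}$. Indeed, a $k$-isomorphism between local rings of varieties extends to open neighborhoods \cite[\S6.5]{EGA}.
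\end{enumerate}
By (F1) we may, and from now on do, \emph{identify each point with its local ring}. A marked variety thus becomes a set of subrings of $K$. By (F2), the intersection $A\cap B$ is a common open subvariety of $A$ and $B$, and $A\setminus B$ is the exceptional locus of $A\dashrightarrow B$. In particular, if $A$ and $B$ have the same closed points, then $A\dashrightarrow B$ is an isomorphism.

For a projective regular surface $T$ and a finite set $J$ of closed points, the blow-up $\Bl_JT$ is again projective and regular. The exceptional curve over $p\in J$ is a projective line over the residue field of $p$, with normal sheaf $\OO(-1)$. The following two classical theorems hold over any field.

\begin{theorem}[Zariski, {\cite[Tag 0C5Q]{Stacks}}]\label{thm:Zariski}
A birational map between projective regular surfaces over $k$ is a composition of blow-ups of closed points of projective regular surfaces and of inverses of such blow-ups.
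\end{theorem}

\begin{theorem}[Castelnuovo, {\cite[Tag 0C2N]{Stacks}}]\label{thm:Castelnuovo}
Let $T$ be a projective regular surface over $k$, and let $C\subset T$ be a curve that is isomorphic to the projective line over a finite extension of $k$ and has normal sheaf $\OO(-1)$. Then $T$ is the blow-up of a projective regular surface over $k$ in a closed point, with exceptional curve $C$.
\end{theorem}

\section{The blow-up complex}\label{sec:surface}

\subsection{Construction}
Let $S$ be a projective regular surface over $k$. A \emph{marked surface} is a projective regular surface $T$ with a birational map $T\dashrightarrow S$. The vertices of $\Cb(S)$ are the marked surfaces, where $T$ and $T'$ are identified if $T\dashrightarrow T'$ is an isomorphism. For every marked surface $T$ and every finite set $I$ of closed points of $T$, there is a cube with vertices $\Bl_JT$, $J\subset I$. These are all the cubes.

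\subsection{Forests}
Let $\Omega$ be the set of all closed points of all marked surfaces, viewed as subrings of $k(S)$. For $p\in\Omega$, let $E(p)\subset\Omega$ be the set of closed points of the exceptional curve obtained by blowing up $p$. It depends only on the ring $p$, since blowing up commutes with localization. If $q\in E(p)$, we call $q$ a \emph{child} of $p$ and $p$ a \emph{parent} of $q$. In this case the ring $q$ dominates $p$, and $q\neq p$ by (F2). A point may have several parents in $\Omega$.

\begin{definition}
A subset $Q\subset\Omega$ is a \emph{forest} if the sets $E(p)$, for $p\in Q$, are contained in $Q$ and pairwise disjoint. Its \emph{roots} are its elements without a parent in $Q$.
\end{definition}

The \emph{bubble space} $\BB(T)\subset\Omega$ of a marked surface $T$ consists of the closed points of $T$ and all their descendants.

\begin{lemma}\label{lem:bubble}
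The set $\BB(T)$ is a forest whose roots are the closed points of $T$. If $J$ is a finite set of roots, then $\BB(\Bl_JT)=\BB(T)\setminus J$.
\end{lemma}

\begin{proof}
Each $q\in\BB(T)$ is the end of a chain $p_0\subsetneq\dots\subsetneq p_n=q$ with $p_0\in T$ and $p_{i+1}\in E(p_i)$. As $q$ dominates every $p_i$, it determines $p_0,p_1,\dots$ successively by (F1). So the chain is unique. Hence $q$ has no parent in $\BB(T)$ if $q\in T$, and exactly one otherwise. The second claim follows, because blowing up $J$ replaces the points of $J$ by their children and keeps all other closed points.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $p\in\Omega\setminus\BB(T)$. If $\BB(T)\cup\{p\}$ is a forest, then it is the bubble space of a marked surface.
\end{lemma}

\begin{proof}
Let $W$ be a marked surface containing $p$, and let $C\subset\Bl_pW$ be the exceptional curve. By assumption, the children of $p$ lie in $\BB(T)$ and have no parent there, so they are points of $T$. The open set $T\cap\Bl_pW$ thus contains every closed point of $C$, and hence contains $C$. So $C$ is a complete curve on $T$ with the same normal sheaf as on $\Bl_pW$. Theorem~\ref{thm:Castelnuovo} gives a marked surface $T'$ and a closed point $p'\in T'$ with $T=\Bl_{p'}T'$ and $E(p')=E(p)$.

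A rational function that is regular along $C$ is regular on a punctured neighborhood of $p$ in $W$, and hence at $p$ by normality. The ring $p$ is therefore the intersection of the rings in $E(p)$. The same holds for $p'$, so $p'=p$. By Lemma~\ref{lem:bubble}, $\BB(T')=\BB(T)\cup\{p\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
The family $\FF$ of all forests is closed under majority. Indeed, if $p$ lies in two of three forests, then so do its children. Moreover, two distinct points of the majority lie in a common forest by \eqref{star}, so they have no common child. By Lemma~\ref{lem:majority}, it suffices to identify $\Cb(S)$ with a connected component of $\LL(\FF)$.

The map $T\mapsto\BB(T)$ is injective on vertices, since the roots of $\BB(T)$ determine $T$. Deleting a point from a forest leaves a forest exactly when this point is a root. So by Lemma~\ref{lem:bubble}, the cubes of $\LL(\FF)$ with largest vertex $\BB(T)$ are those with vertices $\BB(\Bl_JT)$, $J\subset I$, where $I$ is a finite set of closed points of $T$. This identifies $\Cb(S)$ with the full subcomplex of $\LL(\FF)$ spanned by the bubble spaces. By Lemmas~\ref{lem:bubble} and~\ref{lem:contract}, every neighbor of a bubble space is a bubble space. By Theorem~\ref{thm:Zariski}, the subcomplex is connected. Hence it is a connected component.
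\end{proof}

\section{Cube complexes for varieties of arbitrary dimension}\label{sec:variety}

\subsection{Construction}
Let $X$ be a variety over $k$ and let $0\leq\ell<\dim(X)$. A birational map is an \emph{isomorphism in codimension $\ell$} if its exceptional locus and that of its inverse have codimension greater than $\ell$. Call a marked variety $A$ \emph{admissible} if $A\dashrightarrow X$ has this property.

The vertices of $\CC^\ell(X)$ are the admissible marked varieties, where $A$ and $B$ are identified if $A\dashrightarrow B$ is an isomorphism in codimension $\ell+1$. For every admissible $A$ and every finite set $I$ of irreducible closed subvarieties of $A$ of codimension $\ell+1$, there is a cube with vertices $A\setminus\bigcup_{V\in J}V$, $J\subset I$. These are all the cubes.

\subsection{The majority of three varieties}

\begin{lemma}\label{lem:glue}
If $A_1,A_2,A_3$ are marked varieties, then $m(A_1,A_2,A_3)$ is the set of points of a marked variety.
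\end{lemma}

\begin{proof}
Glue the $A_i$ along their common open subvarieties $A_i\cap A_j$. The gluing maps are compatible, since they all induce the identity on $K$. We obtain an integral $k$-scheme of finite type with function field $K$, in which $M=m(A_1,A_2,A_3)$ is a non-empty open subset. By \eqref{star}, the open sets $(M\cap A_i)\times_k(M\cap A_i)$ cover $M\times_kM$. The diagonal is closed in each of them, because $A_i$ is separated. So $M$ is separated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variety}]
Write $A^{(i)}$ for the set of points of codimension $i$ of a marked variety $A$, that is, its local rings of dimension $i$. By (F2), the map $A\dashrightarrow B$ is an isomorphism in codimension $j$ if and only if $A^{(i)}=B^{(i)}$ for all $i\leq j$. Hence $A\mapsto A^{(\ell+1)}$ is a bijection from the vertices of $\CC^\ell(X)$ to the family
\[
\FF=\{A^{(\ell+1)}\mid A\text{ admissible}\}.
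\]
Deleting from $A$ the closure of a finite set $J\subset A^{(\ell+1)}$ keeps $A$ admissible and replaces $A^{(\ell+1)}$ by $A^{(\ell+1)}\setminus J$. So the cubes correspond as well, and $\CC^\ell(X)=\LL(\FF)$.

Let $A$ and $B$ be admissible. The closed subset $A\setminus B$ of $A$ has codimension at least $\ell+1$, so its points of codimension $\ell+1$ are among its finitely many generic points. Therefore $A^{(\ell+1)}$ lies in a cube with $A^{(\ell+1)}\cap B^{(\ell+1)}$, and so does $B^{(\ell+1)}$. Thus the complex is connected.

Finally, let $A_1,A_2,A_3$ be admissible and let $M$ be the variety from Lemma~\ref{lem:glue}. Then $M^{(i)}=m(A_1^{(i)},A_2^{(i)},A_3^{(i)})$ for all $i$. For $i\leq\ell$ this shows that $M$ is admissible, and for $i=\ell+1$ that $\FF$ is closed under majority. We conclude by Lemma~\ref{lem:majority}.
\end{proof}

\section{Further remarks}\label{sec:remarks}

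\subsection{Distances and medians}
The same description gives the combinatorial metric, without any theory of hyperplanes.

\begin{proposition}
Let $\FF$ be closed under majority. The combinatorial distance between two vertices $Q$ and $Q'$ in the same component of $\LL(\FF)$ is $|Q\mathbin{\triangle}Q'|$.
\end{proposition}

\begin{proof}
Each edge changes one element, so the distance is at least $|Q\mathbin{\triangle}Q'|$. The map $Z\mapsto m(Q,Q',Z)$ fixes $Q$ and $Q'$, sends adjacent vertices to equal or adjacent vertices, and takes values between $Q\cap Q'$ and $Q\cup Q'$. If $Q\neq Q'$, applying it to a path from $Q$ to $Q'$ yields a neighbor $Q''$ of $Q$ with $|Q''\mathbin{\triangle}Q'|=|Q\mathbin{\triangle}Q'|-1$. The claim follows by induction.
\end{proof}

The distance is thus $|\BB(T)\mathbin{\triangle}\BB(T')|$ in $\Cb(S)$ and $|A^{(\ell+1)}\mathbin{\triangle}B^{(\ell+1)}|$ in $\CC^\ell(X)$; compare \cite[Lemmas~3.4 and~4.11]{LU}. In both complexes, the median of three vertices is their majority.

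\subsection{The role of the bubble space}
Lemma~\ref{lem:glue} alone does not give Theorem~\ref{thm:surface}, because the majority of three projective surfaces need not be complete. For instance, let $T=\Bl_pS$ and $q\in E(p)$. Then $m(S,T,\Bl_qT)=T\setminus\{q\}$, whereas the majority of the three bubble spaces is $\BB(T)$.

\begin{thebibliography}{vMvdV79}

\bibitem[AOS12]{AOS}
F.~Ardila, M.~Owen and S.~Sullivant, \emph{Geodesics in $\CAT(0)$ cubical complexes}, Adv. in Appl. Math. \textbf{48} (2012), 142--163.

\bibitem[CC19]{CC}
S.~Cantat and Y.~Cornulier, \emph{Commensurating actions of birational groups and groups of pseudo-automorphisms}, J. \'Ec. polytech. Math. \textbf{6} (2019), 767--809.

\bibitem[Che00]{Chepoi}
V.~Chepoi, \emph{Graphs of some $\CAT(0)$ complexes}, Adv. in Appl. Math. \textbf{24} (2000), 125--179.

\bibitem[Cor19]{Cornulier}
Y.~Cornulier, \emph{Regularization of birational actions of FW groups}, arXiv:1910.07802.

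\bibitem[EGA I]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique I}, Publ. Math. IH\'ES \textbf{4} (1960).

\bibitem[Gro87]{Gromov}
M.~Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, Springer, 1987, 75--263.

\bibitem[Lea13]{Leary}
I.~Leary, \emph{A metric Kan--Thurston theorem}, J. Topol. \textbf{6} (2013), 251--284.

\bibitem[Lon25]{survey}
A.~Lonjou, \emph{Survey on Cremona groups from a median geometric point of view}, arXiv:2510.10838.

\bibitem[LU21]{LU}
A.~Lonjou and C.~Urech, \emph{Actions of Cremona groups on $\CAT(0)$ cube complexes}, Duke Math. J. \textbf{170} (2021). Numbering as in arXiv:2001.00783.

\bibitem[Man86]{Manin}
Yu.~Manin, \emph{Cubic forms}, second edition, North-Holland, 1986.

\bibitem[MS79]{MS}
H.~M.~Mulder and A.~Schrijver, \emph{Median graphs and Helly hypergraphs}, Discrete Math. \textbf{25} (1979), 41--50.

\bibitem[Rol98]{Roller}
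M.~Roller, \emph{Poc sets, median algebras and group actions}, Habilitationsschrift, Regensburg, 1998, arXiv:1607.07747.

\bibitem[Sag95]{Sageev}
M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, chapter \emph{Resolution of Surfaces}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tay77]{Taylor}
W.~Taylor, \emph{Varieties obeying homotopy laws}, Canad. J. Math. \textbf{29} (1977), 498--527.

\bibitem[vMvdV79]{vMvdV}
J.~van Mill and M.~van de Vel, \emph{On an internal property of absolute retracts}, Topology Proc. \textbf{4} (1979), 193--200.

\end{thebibliography}

\end{document}
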